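\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem*{conventions*}{Conventions}
\numberwithin{equation}{section}

\begin{document}

\title{Free infinitesimal actions of complexity one in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

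\begin{abstract}
A non-uniruled complex projective $n$-fold with $n-1$ pointwise independent vector fields is, up to an \'etale cover, the product of an abelian variety and a curve. We determine how much of this remains true in characteristic $p$. The canonical divisor always has numerical dimension at most one, and on surfaces the vector field comes from an abelian variety acting on an \'etale cover. In every dimension $n\geq 3$ and every characteristic, however, there are $n$-folds with a free action of $\bmu_{p^m}^{n-1}$ which are fibered in non-isotrivial simple abelian varieties. They contradict the analogues of theorems of Lieberman, Touzet and H\"oring. For $p\geq3$, we characterize the abelian varieties which arise in this way.
\end{abstract}

\maketitle

\section*{Introduction}

Over the complex numbers, the vector fields of a non-uniruled projective manifold $X$ integrate to the action of an abelian variety, which splits off from a finite \'etale cover of $X$; see \cite{Lieberman}. In particular, if $X$ has dimension $n$ and carries $n-1$ independent vector fields, it is covered by the product of an abelian variety and a curve. This statement lies at the intersection of two structure theorems. Touzet \cite{Touzet} described the regular foliations of codimension one with numerically trivial canonical class. Following Wu and Zheng \cite{WZ}, H\"oring \cite{Horing} proved that if $\Omega_X$ is nef and $K_X$ is semiample, then the Iitaka fibration of some finite \'etale cover of $X$ is an abelian scheme.

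\medskip

In positive characteristic, products have to be replaced by contracted products. Using Brion's equivariantly normal curves \cite{Brion}, Fong and Maccan \cite{FM} study the surfaces $E\times^G Y$, where $G$ is a finite subgroup scheme of an elliptic curve $E$ and $Y$ is a $G$-normal curve. These are the smooth projective surfaces with a faithful action of $E$; see also \cite{FMM}. One would like to recognize such surfaces, and their analogues in higher dimension, from their infinitesimal symmetries.

Vector fields need not integrate, as Igusa's surface shows, but on that surface they do integrate after an \'etale cover. More generally, a theorem of Mehta and Srinivas \cite{MS} implies that an $n$-fold with a free action of $\bmu_p^{n}$ is an \'etale quotient of an abelian variety. This article deals with the next case, in which the group has rank $n-1$.

\medskip

Let $k$ be an algebraically closed field of characteristic $p>0$. Our main result is the following construction.

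\begin{theoremA}\label{thmA}
Let $\cA\to C$ be an abelian scheme of relative dimension $g$ over a smooth projective curve. Assume that its generic fiber is ordinary and that all its fibers have $p$-rank at least $g-1$. Then for every $m\geq1$ there exist a finite cover $C'\to C$ of genus at least two, a smooth projective variety $X$ of dimension $g+1$ and a fibration $f\colon X\to C'$ such that:
\begin{enumerate}
\item the group $\bmu_{p^m}^{\,g}$ acts freely on $X$ over $C'$;
\item $X$ contains no rational curve, $\Omega_X$ is nef, and $K_X$ is the pullback of an ample divisor on $C'$;
\item the geometric generic fibers of $f$ and of $\cA\to C$ are isomorphic.
\end{enumerate}
\end{theoremA}

For $g\geq 2$, the hypotheses hold on a general complete intersection curve in the moduli space of abelian varieties. Hence the theorem of Mehta and Srinivas has no analogue in rank $n-1$, even if inseparable or ramified covers are allowed.

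\begin{corollaryA}\label{corB}
For every $n\geq3$ and $m\geq1$, there is a smooth projective $n$-fold $X$ with a free action of $\bmu_{p^m}^{\,n-1}$, with $\Omega_X$ nef and $K_X$ semiample, such that:
\begin{enumerate}
\item no abelian variety acts nontrivially on a variety admitting a generically finite dominant rational map to $X$;
\item the Iitaka fibration of every finite \'etale cover of $X$ has a nonreduced fiber.
\end{enumerate}
\end{corollaryA}

The pencil of Moret-Bailly \cite{MB81} is the classical example of a non-isotrivial abelian fibration with many vector fields. Its fibers are all isogenous, and an abelian surface acts on its total space. In Corollary~\ref{corB} the isogeny class of the fiber varies.

\medskip

The hypotheses of Theorem~\ref{thmA} turn out to be necessary, and the drop of the $p$-rank is the only obstruction to integrating the action.

\begin{theoremA}\label{thmC}
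Assume $p\geq3$. Let $X$ be a non-uniruled smooth projective variety of dimension $g+1$ and Kodaira dimension one, with a free action of $T=\bmu_p^{\,g}$. Then the Iitaka fibration is a morphism $f\colon X\to C$. Assume that $T$ acts trivially on $C$, which is automatic if $C$ has genus at least two.

Then the generic fiber of $f$ is a torsor under an ordinary abelian variety. Over a finite cover of $C$, the latter extends to an abelian scheme $\cA$ whose fibers have $p$-rank at least $g-1$. Moreover, the following are equivalent:
\begin{enumerate}
\item an abelian variety of dimension $g$ acts faithfully on $X$;
\item every reduced fiber of $f$ is $T$-stable;
\item every fiber of $\cA$ is ordinary.
\end{enumerate}
\end{theoremA}

Our last result concerns arbitrary vector fields. In characteristic zero, its first part is a case of Bott's vanishing theorem \cite{Bott}. Bott's argument only gives a congruence modulo $p$, and we replace it by an infinite descent.

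\begin{theoremA}\label{thmD}
Let $X$ be a non-uniruled smooth projective variety of dimension $n\geq2$ with $n-1$ pointwise independent vector fields.
\begin{enumerate}
\item The bundle $\Omega_X$ is nef, and $K_X^2\cdot H^{n-2}=0$ for every ample divisor $H$. In particular $\kappa(X)\leq1$.
\item If $n=2$, then some finite \'etale cover of $X$ is an abelian surface, or a contracted product $E\times^G Y$ such that $G^0$ acts freely on the $G$-normal curve $Y$. If $p\geq5$, this holds for $X$ itself. Conversely, all such surfaces have a nowhere vanishing vector field.
\end{enumerate}
\end{theoremA}

Thus the bound $n\geq3$ in Corollary~\ref{corB} is optimal. For $n\geq 3$, our results fall short of a full classification. We do not treat the case $K_X\equiv0$, we do not prove abundance in the setting of Theorem~\ref{thmD}, and we do not know whether the hypothesis that $T$ acts trivially on $C$ can be removed from Theorem~\ref{thmC}.

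\medskip

Section~\ref{sec:prelim} collects the facts on torsors and ordinary abelian varieties that we need. The construction is carried out in Section~\ref{sec:construction}. Its starting point is the logarithmic $1$-forms attached to the $p$-torsion points of the dual abelian scheme. They are independent except along the non-ordinary fibers, and there we correct them by forms coming from the base. Section~\ref{sec:structure} contains the proofs of Theorems~\ref{thmD} and~\ref{thmC}.

\begin{conventions*}
Varieties are integral, and so are their covers. A \emph{fibration} is a morphism $f\colon X\to C$ onto a smooth projective curve with $f_*\cO_X=\cO_C$. We write $\Aut^0_X$ for the neutral component of the automorphism group scheme, whose Lie algebra is $H^0(X,T_X)$. The Frobenius morphism is denoted by $F$, and $A[F]$ is the Frobenius kernel of an abelian variety $A$.
\end{conventions*}

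\section{Preliminaries}\label{sec:prelim}

\subsection{Independent vector fields}

Let $X$ be a smooth projective variety of dimension $n$. To give $n-1$ pointwise independent vector fields is to give an exact sequence
\begin{equation}\label{eq:basic}
0\longrightarrow\omega_X\longrightarrow\Omega_X\longrightarrow\cO_X^{\,n-1}\longrightarrow0.
\end{equation}
A free action of $\bmu_p^{\,n-1}$ provides such a sequence.

\begin{lemma}\label{lem:nef}
If $X$ admits a sequence \eqref{eq:basic} and is not uniruled, then it contains no rational curve, and $\omega_X$ and $\Omega_X$ are nef.
\end{lemma}

\begin{proof}
Let $\nu\colon\proj^1\to X$ be the normalization of a rational curve. The nonzero map $\cO(2)\to\nu^*T_X$ cannot factor through the trivial subbundle, so $\deg\nu^*\omega_X^{-1}\geq2$. Then $\nu^*T_X$ is globally generated, and $X$ is uniruled. So there is no rational curve, and $\omega_X$ is nef by Mori's theorem. Finally, an extension of nef bundles is nef.
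\end{proof}

We will use that a rational map from a smooth variety to a projective variety without rational curves is a morphism \cite[Corollary 1.44]{Debarre}.

\subsection{Torsors and logarithmic forms}\label{subsec:log}

Let $Y$ be a smooth projective variety, let $q=p^m$, and let $L$ be a line bundle with $L^q\simeq\cO_Y$. The $q$-th powers of local generators of $L$ are local units $u$, well defined up to $q$-th powers. The forms $du/u$ therefore glue to a form
\[
\delta(L)\in H^0(Y,\Omega_Y).
\]
The map $\delta$ is additive and commutes with pullback. Moreover, $\delta(L)$ is the form attached in the same way to the $p$-torsion bundle $L^{q/p}$.

By Cartier's theorem, $\Pic(Y)[p]$ is thereby identified with the group of closed $1$-forms fixed by the Cartier operator. Fixed vectors of this operator which are independent over $\F_p$ are independent over $k$. Hence the map
\begin{equation}\label{eq:inj}
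\Pic(Y)[p]\otimes_{\F_p}k\longrightarrow H^0(Y,\Omega_Y)
\end{equation}
is injective.

\begin{lemma}\label{lem:torsor}
Let $L_1,\dots,L_g\in\Pic(Y)[q]$, and let $\pi\colon X\to Y$ be the associated $\bmu_q^{\,g}$-torsor. If the forms $\delta(L_i)$ are pointwise independent, then $X$ is a smooth projective variety and $\omega_X\simeq\pi^*\omega_Y$.
\end{lemma}

\begin{proof}
Locally, $X$ is defined in $Y\times\mathbf{A}^g$ by equations $z_i^q=u_i$. Their differentials are the $-du_i$, so $X$ is smooth. It is connected since $\pi$ is a homeomorphism. By adjunction, $\omega_{X/Y}$ is a tensor product of powers of the bundles $\pi^*L_i$, which are trivial.
\end{proof}

\subsection{Ordinary abelian varieties}

We rely on the following two theorems.

\begin{theorem}[Raynaud, see {\cite[Chapter XI, \S5]{MB85}}]\label{thm:raynaud}
An abelian scheme over a smooth projective curve, all of whose fibers are ordinary, becomes constant over a finite cover of the curve.
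\end{theorem}

\begin{theorem}[{\cite[Theorem 1 and Lemma 1.1]{MS}}]\label{thm:MS}
A Frobenius split smooth projective variety with trivial tangent bundle has a Galois \'etale cover by an abelian variety.
\end{theorem}

The next lemma is known; compare \cite{Joshi}.

\begin{lemma}\label{lem:rigid}
Assume $p\geq3$.
\begin{enumerate}
\item A group automorphism of finite order of an ordinary abelian variety $A$ which is trivial on $A[F]$ is the identity.
\item A smooth projective variety $V$ of dimension $g$ with a free action of $\bmu_p^{\,g}$ is an ordinary abelian variety.
\end{enumerate}
\end{lemma}

\begin{proof}
The automorphisms of $A$ act faithfully on its formal group, hence on the character group $\Z_p^g$ of this formal torus. Those which are trivial on $A[F]$ act trivially modulo $p$. The kernel of $\mathrm{GL}_g(\Z_p)\to\mathrm{GL}_g(\F_p)$ is torsion-free, which proves (1).

In (2), the tangent bundle is trivial, and the quotient map is the relative Frobenius of $V$. It splits, as $\bmu_p^{\,g}$ is linearly reductive. So $V=A/\Gamma$ by Theorem~\ref{thm:MS}. The action lifts uniquely to the \'etale cover $A$, and hence commutes with $\Gamma$. Since $\Aut^0_A=A$, it identifies $\bmu_p^{\,g}$ with $A[F]$. Thus $A$ is ordinary, and $\Gamma$ consists of translations by (1).
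\end{proof}

\section{Non-isotrivial fibrations with a free action}\label{sec:construction}

Let $\cA\to C$ and $m$ be as in Theorem~\ref{thmA}, and put $q=p^m$. Let
\[
h\colon Y=\cA^{(q)}\longrightarrow C
\]
be the $m$-th relative Frobenius twist, and let $Y^\vee$ be the dual abelian scheme. Their fibers have the same $p$-ranks as those of $\cA$.

\subsection{The forms coming from the fibers}

After replacing $C$ by a finite cover, possibly inseparable, we may assume that all geometric $q$-torsion points of the generic fiber of $Y^\vee$ are rational. They form a group $(\Z/q\Z)^g$ and extend to sections of $Y^\vee$. A basis gives line bundles $P_1,\dots,P_g\in\Pic(Y)[q]$ which are trivial along the zero section. For $v\in k^g$, put
\[
\theta_v=\sum_i v_i\,\delta(P_i)\in H^0(Y,\Omega_Y).
\]
Let $\Sigma\subset C$ be the finite set of points whose fiber is not ordinary.

\begin{lemma}\label{lem:theta}
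For $c\in C(k)$, let $V_c\subset k^g$ be the space of vectors $v$ such that $\theta_v$ pulls back to zero on the fiber $Y_c$.
\begin{enumerate}
\item If $v\notin V_c$, then the pullback of $\theta_v$ to $Y_c$ vanishes nowhere.
\item If $c\notin\Sigma$, then $V_c=0$. If $c\in\Sigma$, then $V_c$ is a line spanned by a vector of $\F_p^g$.
\item If $v\in V_c$, then $\theta_v$, as a section of $\Omega_Y$, vanishes at every point of $Y_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero $1$-form on an abelian variety has no zero, whence (1).

Consider the homomorphism
\[
\F_p^g\longrightarrow\Pic(Y_c)[p]=Y_c^\vee[p](k),\qquad v\longmapsto\bigotimes_iP_i^{v_iq/p}\big|_{Y_c}.
\]
The scheme $Y^\vee[p]$ is finite and flat over $C$, so its support is the closure of its generic fiber. This is the union of the $p^g$ sections of order dividing $p$, and therefore the homomorphism is surjective. By the hypothesis on $p$-ranks, its kernel is zero for $c\notin\Sigma$ and has dimension one for $c\in\Sigma$. By \eqref{eq:inj}, the space $V_c$ is the $k$-span of this kernel. This proves (2).

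If $v\in V_c$, then along $Y_c$ the form $\theta_v$ is a section of the conormal bundle, which is trivial. So it equals $a\,dt$ along $Y_c$, where $a\in k$ and $t$ is a uniformizer at $c$. The pullback of $\theta_v$ by the zero section is zero, because the $P_i$ are trivial there. Hence $a=0$.
\end{proof}

\subsection{The correction coming from the base}

\begin{lemma}\label{lem:beta}
There exist a finite cover $C'\to C$ of genus at least two and line bundles $Q_1,\dots,Q_g\in\Pic(C')[q]$ with the following property. For every nonzero $v\in\F_p^g$, the form $\beta_v=\sum_iv_i\,\delta(Q_i)$ has no zero above $\Sigma$.
\end{lemma}

\begin{proof}
Choose an ordinary curve $B$ of genus at least $\max(g,2)$, and bundles $Q_i\in\Pic(B)[q]$ such that the $Q_i^{q/p}$ are independent over $\F_p$. By \eqref{eq:inj}, the forms $\sum_i v_i\delta(Q_i)$ with $v\in\F_p^g\setminus\{0\}$ are nonzero. Together they have a finite set $Z\subset B$ of zeros.

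Choose a finite morphism $a\colon C\to\proj^1$ which is \'etale at the points of $\Sigma$, and a finite separable morphism $b\colon B\to\proj^1$. After composing $b$ with a general automorphism of $\proj^1$, the set $a(\Sigma)$ meets neither $b(Z)$ nor the branch locus of $b$.

Let $C'$ be the normalization of an irreducible component of $C\times_{\proj^1}B$. At every point above $\Sigma$, the map $C'\to B$ is \'etale and its value lies outside $Z$. So the pullbacks of the $Q_i$ have the required property.
\end{proof}

Put $Y'=Y\times_CC'$, with projection $h'\colon Y'\to C'$. We keep the notation $P_i$ and $\theta_v$ for the pullbacks to $Y'$, to which Lemma~\ref{lem:theta} still applies. Define
\[
L_i=P_i\otimes h'^*Q_i\in\Pic(Y')[q].
\]

\begin{proposition}\label{prop:independent}
The forms $\delta(L_1),\dots,\delta(L_g)$ are pointwise independent.
\end{proposition}

\begin{proof}
Let $v\in k^g$ be nonzero. Suppose that $\sum_i v_i\delta(L_i)=\theta_v+h'^*\beta_v$ vanishes at a point $y$ above $c\in C'$. On the fiber $Y'_c$, this form has the same pullback as $\theta_v$. By Lemma~\ref{lem:theta}(1), we get $v\in V_c$. By (2), the point $c$ lies above $\Sigma$, and we may rescale $v$ so that $v\in\F_p^g$. By (3), the form $\theta_v$ vanishes at $y$, hence so does $h'^*\beta_v$. Since $h'$ is smooth, $\beta_v$ vanishes at $c$. This contradicts Lemma~\ref{lem:beta}.
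\end{proof}

\subsection{Proofs of Theorem~\ref{thmA} and Corollary~\ref{corB}}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\pi\colon X\to Y'$ be the $\bmu_q^{\,g}$-torsor associated with the $L_i$, and put $f=h'\circ\pi$. By Lemma~\ref{lem:torsor} and Proposition~\ref{prop:independent}, $X$ is a smooth projective variety, and (1) holds.

Let $A$ be the geometric generic fiber of $\cA$. On $A^{(q)}$, the $L_i$ form a basis of the group of $q$-torsion line bundles. This group is the kernel of the isogeny dual to $F^m\colon A\to A^{(q)}$. The torsor therefore restricts to $F^m$, which proves (3). In particular $f$ is a fibration.

The variety $Y'$ has no rational curve, since neither its fibers nor $C'$ have any. As $\pi$ is finite, the same holds for $X$. So $\Omega_X$ is nef by Lemma~\ref{lem:nef}. Finally,
\[
\omega_X\simeq\pi^*\omega_{Y'}\simeq f^*(\omega_{C'}\otimes\lambda),
\]
where $\lambda$ is the Hodge line bundle of $Y'$. It has nonnegative degree \cite[Chapter XI]{MB85}, so $\omega_{C'}\otimes\lambda$ is ample.
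\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Put $g=n-1\geq2$. Consider the minimal compactification of the moduli space of principally polarized abelian varieties of dimension $g$, with level $N\geq3$ prime to $p$. Its boundary has codimension $g$, and the locus of $p$-rank at most $g-2$ has codimension two \cite{NO}. Choose a point corresponding to a simple ordinary abelian variety, which exists by \cite{HZ}. A general complete intersection curve through this point avoids both loci.

Normalizing a component through the point, we get a non-isotrivial abelian scheme $\cA\to C$ satisfying the hypotheses of Theorem~\ref{thmA}. Its geometric generic fiber is simple, since one of its specializations is. By Theorem~\ref{thm:raynaud}, some fiber is not ordinary. Let $X\to Y'\to C'$ be as above.

\smallskip

(1) Suppose that an abelian variety $B$, which we may take to be simple, acts nontrivially on a variety $W$ generically finite over $X$. Put $K=k(W)$. The orbit of the generic point gives a nonconstant rational map $B_K\dashrightarrow Y'\times_kK$. Its composite with the projection to $C'$ is constant, because $C'$ has genus at least two. Hence it yields a nonzero homomorphism from $B_K$ to the base change of the generic fiber of $Y'$.

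Both abelian varieties are simple, so this is an isogeny. By rigidity of homomorphisms, it is defined over a finite extension of $k(C')$, and it extends over the corresponding cover of $C'$. Then all fibers of $Y'$ are isogenous to $B$. This is absurd, as their $p$-rank is not constant.

\smallskip

(2) Let $c\in C'$ lie above $\Sigma$, and let $v\in\F_p^g$ span $V_c$. The bundle $\bigotimes_iL_i^{v_iq/p}$ is trivial on $Y'_c$. So $X_c$ is faithfully flat over the trivial torsor $Y'_c\times\bmu_p$, and is nowhere reduced.

Since $\pi$ is a universal homeomorphism, every finite \'etale cover $\widetilde X\to X$ is the pullback of a finite \'etale cover $\widetilde Y\to Y'$. The morphism $\widetilde Y\to C'$ is smooth and proper, so its Stein factorization $\widetilde C\to C'$ is \'etale. The Iitaka fibration of $\widetilde X$ is $\widetilde X\to\widetilde C$. Its fibers above $c$ are \'etale over $X_c$, hence nonreduced.
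\end{proof}

\section{The structure of varieties with $n-1$ vector fields}\label{sec:structure}

\subsection{The square of the canonical divisor}

\begin{lemma}\label{lem:vanishing}
Let $L$ be a nef line bundle on a smooth projective variety $V$ of dimension $n\geq2$. If $L^2\cdot H^{n-2}>0$ for an ample divisor $H$, then $H^1(V,L^{-j})=0$ for $j\gg0$.
\end{lemma}

\begin{proof}
For surfaces, this is the vanishing theorem of Szpiro and Lewin-M\'en\'egaux \cite{LM}. Assume $n\geq3$. By Fujita's vanishing theorem \cite{Fujita} and Serre duality, a smooth member $D$ of a large multiple of $H$ satisfies $H^1(V,L^{-j}(-D))=0$ for all $j\geq0$. Then $H^1(V,L^{-j})$ injects into $H^1(D,L^{-j}|_D)$, and we conclude by induction.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $X$ admit a sequence \eqref{eq:basic}, with $\omega_X$ nef and $n\geq 2$. Then $K_X^2\cdot H^{n-2}=0$ for every ample divisor $H$.
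\end{proposition}

\begin{proof}
Suppose not, and choose a counterexample $(X,H)$ of dimension $n$ for which the positive integer $K_X^2\cdot H^{n-2}$ is minimal.

Since $H^0(X,\omega_X^{-1})=0$, all global vector fields lie in the trivial subbundle $\mathcal F\subset T_X$ of rank $n-1$. Thus $\mathcal F$ is closed under brackets and $p$-th powers. By \cite{Ekedahl}, the relative Frobenius factors as
\[
X\xrightarrow{\ \pi\ }X_1\xrightarrow{\ \psi\ }X^{(p)},
\]
where $X_1=X/\mathcal F$ is smooth and projective, and $\pi$ has degree $p^{n-1}$. In suitable formal coordinates $x_1,\dots,x_{n-1},y$ on $X$, the foliation is spanned by the $\partial/\partial x_i$, and $X_1$ has coordinates $x_1^p,\dots,x_{n-1}^p,y$.

It follows that the image of $\psi^*\Omega_{X^{(p)}}\to\Omega_{X_1}$ is the trivial bundle $\psi^*(\mathcal F^{(p)})^\vee$. Its cokernel $L$ is a line bundle whose pullback to $X$ is the conormal bundle of $\mathcal F$. We obtain
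\begin{equation}\label{eq:reversed}
0\longrightarrow\cO_{X_1}^{\,n-1}\longrightarrow\Omega_{X_1}\longrightarrow L\longrightarrow0,\qquad L\simeq\omega_{X_1},\quad\pi^*L\simeq\omega_X.
\end{equation}
In particular $L$ is nef. The divisor $H_1=\psi^*H^{(p)}$ is ample and satisfies $\pi^*H_1=pH$, whence
\begin{equation}\label{eq:drop}
K_X^2\cdot H^{n-2}=p\;K_{X_1}^2\cdot H_1^{n-2}.
\end{equation}

We claim that \eqref{eq:reversed} splits. By Lemma~\ref{lem:vanishing}, its pullback by some power $F^e$ of the absolute Frobenius splits. Take $e$ minimal, and suppose that $e\geq1$. The splitting is a subbundle $L^{p^e}\subset F^{e*}\Omega_{X_1}$. Its second fundamental form for the canonical connection is a linear map
\[
L^{p^e}\longrightarrow\cO_{X_1}^{\,n-1}\otimes\Omega_{X_1}.
\]
This map is zero by \eqref{eq:reversed}, because neither $L^{-p^e}$ nor $L^{1-p^e}$ has a nonzero section. By Cartier descent, the splitting comes from a splitting of the pullback by $F^{e-1}$. This contradicts the choice of $e$ and proves the claim.

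Therefore $X_1$ also admits a sequence \eqref{eq:basic}, and \eqref{eq:drop} contradicts the choice of $(X,H)$.
\end{proof}

\subsection{The fibers of the Iitaka fibration}

In this subsection, $X$ and $T$ are as in Theorem~\ref{thmC}. By Lemma~\ref{lem:nef}, $X$ has no rational curve and $\Omega_X$ is nef.

Choose $j$ with $h^0(jK_X)\geq2$, and write $|jK_X|=|M|+N$, where $N$ is the fixed part. By Proposition~\ref{prop:descent}, the classes $M^2$, $M\cdot N$ and $N^2$ all have degree zero against $H^{g-1}$. So two general members of $|M|$ are disjoint, and $|M|$ defines a fibration $f\colon X\to C$. The divisor $N$ is vertical, and it is a rational combination of fibers by Zariski's lemma. Thus a multiple of $K_X$ is the pullback of an ample divisor on $C$, and $f$ is the Iitaka fibration.

By Blanchard's lemma, $T$ acts on $C$. We assume from now on that this action is trivial.

\begin{lemma}\label{lem:fibers}
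Every reduced fiber $D$ of $f$ is smooth and irreducible, and $\Omega_D$ is nef. Moreover, $D$ is stable under a subgroup $\bmu_p^{\,s}\subset T$ with $s\geq g-1$.
\end{lemma}

\begin{proof}
Let $D$ be an irreducible component of a fiber, with its reduced structure. The conormal map $\cO_D(-D)\to\Omega_X|_D$ is nonzero. By \eqref{eq:basic}, it either projects nontrivially to a factor $\cO_D$, or factors through $\omega_X|_D$. Both line bundles are numerically trivial.

On the other hand, a positive multiple of $\cO_D(-D)$ is represented by the effective divisor cut out by the other components of the fiber. Comparing degrees, we see that there is no other component and that the conormal map vanishes nowhere. So $D$ is smooth, and $\Omega_D$ is nef, being a quotient of $\Omega_X|_D$.

The bundle $\cO_D(D)$ is numerically trivial, so $h^0(\cO_D(D))\leq1$. The elements of $\Lie T$ tangent to $D$ thus form a restricted subalgebra of codimension at most one. It corresponds to the required subgroup.
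\end{proof}

The general fiber of a fibration onto a curve is reduced, so $f$ is generically smooth. By Lemma~\ref{lem:rigid}(2), applied over an algebraic closure of $k(C)$, its generic fiber is a torsor under an ordinary abelian variety $A$ over $k(C)$. Moreover,
\begin{equation}\label{eq:kernel}
A[F]=T_{k(C)}.
\end{equation}

\begin{lemma}\label{lem:reduction}
Over some finite cover $C'\to C$, the abelian variety $A$ extends to an abelian scheme $\cA$. Let $c\in C'$, and let $D$ be the reduced fiber of $f$ over the image of $c$. If $D$ is stable under $\bmu_p^{\,s}\subset T$, then $\cA_c$ has $p$-rank at least $s$.
\end{lemma}

\begin{proof}
Choose $C'$ so that the torsor becomes trivial and $A$ has semiabelian reduction. After enlarging $C'$, the construction of Mumford, Faltings--Chai and K\"unnemann \cite{Kunnemann} gives a regular projective model $\mathcal P\to C'$ of $A$. It is an abelian scheme where the reduction is good. At the remaining points, the components of the fiber are compactifications of torsors under a semiabelian variety with nonzero toric part; in particular they are ruled.

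The dominant rational map $\mathcal P\dashrightarrow X$ is a morphism, since $X$ has no rational curve. It maps every fiber of $\mathcal P$ onto the corresponding reduced fiber of $f$. The latter is not uniruled, so $A$ has good reduction at every point of $C'$.

In particular $\cA_c$ surjects onto $D$. Among all surjections $\phi\colon B\to D$, with $B$ isogenous to $\cA_c$, choose one of minimal degree. The vector fields on $B$ killed by $d\phi$ form a restricted subalgebra of $\Lie B$, and $\phi$ factors through the quotient by the corresponding subgroup. By minimality, this subalgebra is zero.

A nonzero section of a bundle with nef dual vanishes nowhere. Applying this to $\phi^*T_D$, we find that $d\phi$ is injective at every point, so $\phi$ is \'etale. The free action of $\bmu_p^{\,s}$ on $D$ therefore lifts to $B$, and embeds $\bmu_p^{\,s}$ in $\Aut^0_B=B$. We conclude because the $p$-rank is an isogeny invariant.
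\end{proof}

\subsection{Proofs of Theorems~\ref{thmC} and~\ref{thmD}}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Lemmas~\ref{lem:fibers} and~\ref{lem:reduction}, only the equivalence remains to be proved.

Suppose that an abelian variety $B$ of dimension $g$ acts faithfully on $X$. We have $H^0(X,T_X)=\Lie T$ by \eqref{eq:basic}, so $T=B[F]$. As $B$ acts trivially on pluricanonical forms, it acts trivially on $C$. Being smooth, it preserves the reduced fibers. So (1) implies (2), and (2) implies (3) by Lemma~\ref{lem:reduction}.

Assume (3). By Theorem~\ref{thm:raynaud}, $A$ becomes isomorphic over a finite extension of $k(C)$ to a constant ordinary abelian variety $B$. Homomorphisms of abelian varieties are defined over separable extensions. Hence $A$ is the twist of $B$ by a Galois representation with finite image in the automorphism group of $B$. By \eqref{eq:kernel}, this image acts trivially on $B[F]$, so it is trivial by Lemma~\ref{lem:rigid}(1).

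Thus $B$ acts faithfully on the generic fiber of $f$. The resulting rational action $B\times X\dashrightarrow X$ is a morphism, since $X$ has no rational curve. This gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Part (1) follows from Lemma~\ref{lem:nef} and Proposition~\ref{prop:descent}.

On a contracted product $E\times^GY$, the stabilizer in $E$ of the class of $(e,y)$ is $\Stab_G(y)$. Therefore a generator of $\Lie E$ vanishes nowhere if and only if $G^0$ acts freely on $Y$. This proves the converse statement in (2).

Now let $X$ be a non-uniruled surface with a nowhere vanishing vector field $v$. It has no rational curve, and $K_X^2=c_2(X)=0$. If $\kappa(X)=0$, then $X$ is abelian or hyperelliptic \cite{BM}. A hyperelliptic surface has an \'etale cover by an abelian surface, and for $p\geq5$ it is a contracted product with $G$ constant.

Assume $\kappa(X)=1$. The Iitaka fibration $X\to C$ is elliptic, and all its reduced fibers are smooth. Its Jacobian fibration is then smooth \cite[Theorem 6.6]{LLR}. As modular curves are affine, the Jacobian becomes constant over a Galois \'etale cover $C'\to C$, say with group $\Gamma$.

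So $X'=X\times_CC'$ is strongly isotrivial in the sense of Fong and Maccan. By \cite[\S2.2]{FM}, we have $X'=E\times^GY$ with $E$ acting faithfully. By \eqref{eq:basic}, the space $H^0(X',T_{X'})$ is spanned by the lift of $v$. Hence $\Aut^0_{X'}=E$, the lift of $v$ generates $\Lie E$, and $G^0$ acts freely on $Y$.

Finally, $\Gamma$ normalizes $E$ and acts trivially on $\Lie E$. If $p\geq5$, the group automorphisms of $E$ act faithfully on $\Lie E$, so $\Gamma$ centralizes $E$. Then $E$ acts on $X$. Since $H^0(X,T_X)=kv$, the group $\Aut^0_X$ is an elliptic curve with Lie algebra $kv$. The previous paragraph now applies to $X$ itself.
\end{proof}

\end{document}
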